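\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\alg}{\mathbf{alg}}
\DeclareMathOperator{\IdPol}{IdPol}
\DeclareMathOperator{\CSP}{CSP}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\SD}{\mathrm{SD}(\wedge)}

\title{A short proof of the $\mathbb H$-coloring dichotomy\\ for special oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bul\'in proved that if the algebra of idempotent polymorphisms of a special oriented tree $\HH$ is Taylor, then it is congruence meet-semidistributive. Consequently, $\HH$-coloring is \textbf{NP}-complete or solvable by local consistency checking. We give a short proof of this theorem. It rules out affine quotients of subalgebras by one distance estimate and by taking the pointwise minimum of two binary polymorphisms. In a separate section we combine the same tools with an induction on levels to extend the theorem to all oriented trees, as conjectured by Bul\'in.
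\end{abstract}

\section{Introduction}

Many combinatorial decision problems ask for a homomorphism into a fixed finite relational structure. Such a problem is called a Constraint Satisfaction Problem (CSP). When the target is a digraph $\HH$, we obtain the \emph{$\HH$-coloring problem} $\CSP(\HH)$:
\begin{quote}
INPUT: A finite digraph $\mathbb G$.\\
QUESTION: Does $\mathbb G$ map homomorphically to $\HH$?
\end{quote}
Feder and Vardi \cite{FV} conjectured that each CSP is either in \textbf{P} or \textbf{NP}-complete, and Bulatov \cite{Bulatov17} and Zhuk \cite{Zhuk20} proved this. The dividing line is algebraic: a core is tractable if its idempotent polymorphisms form a \emph{Taylor} algebra, and is \textbf{NP}-complete otherwise \cite{BJK}. Local consistency checking suffices, that is, the core has \emph{bounded width}, exactly when this algebra is \emph{congruence meet-semidistributive} \cite{BK}.

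For some classes of digraphs the two conditions coincide. Examples are undirected graphs \cite{HN} and digraphs without sources and sinks \cite{BKN}. Hell, Ne\v set\v ril and Zhu \cite{HNZ} asked whether a tractable oriented tree can fail to have bounded width. Barto, Kozik, Mar\'oti and Niven \cite{triads} excluded this for \emph{special triads}, Barto and Bul\'in \cite{polyads} for \emph{special polyads}, and Bul\'in \cite{Bulin} for all \emph{special trees}. Bul\'in conjectured the same for every oriented tree. The conjecture was checked by computer for trees with at most 20 vertices \cite{BBSW}, and it is listed as open in \cite{Bodirsky}.

The only proof for special trees that we know of is the one in \cite{Bulin}. It reduces the problem to the top and bottom levels by rebuilding weak near-unanimity operations, finds an absorbing vertex, and constructs the pointing operations of \cite{BKS} by several inductions. In this paper we give a proof that needs none of these steps. We assume that some subalgebra has an affine quotient. The operation $x-y+z$ then forces the minimal such subalgebras of the top and bottom levels onto spheres around one vertex. A depth-first order from that vertex yields a polymorphism which no affine algebra can have.

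Several ingredients have earlier sources. The central vertex with its spheres, and the piecewise definition of binary polymorphisms, appear in \cite[Sections 5.2 and 5.3]{Bulin}, where they come from absorption. Taking minima in an order without crossing edges goes back to Gutjahr, Welzl and Woeginger \cite{GWW}. Two-generated subalgebras with affine quotients are familiar from Bulatov's colored graphs \cite{Bulatov04}, and passing to a minimal subalgebra of a free algebra is a standard device.

\subsection*{Organization of the paper}

Section~2 fixes terminology, Section~3 states the results, and Section~4 prepares the algebra. The proof for special trees ends in Section~5. Section~6, which is not needed for that proof, treats arbitrary oriented trees. Section~7 contains closing remarks.

\section{Preliminaries}

\subsection{Digraphs}

Digraphs are finite, and $x\to y$ denotes an edge. A digraph is a \emph{core} if all its endomorphisms are bijective. Walks, paths, components and distances ignore the directions of edges. An oriented tree has a unique \emph{level} function with minimum $0$ that increases by one along every edge. Its maximum is the \emph{height}. A homomorphism between oriented trees shifts all levels by the same constant.

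The \emph{branches} of a tree at a vertex $z$ are the components left after deleting $z$. A \emph{sphere} around $z$ is the set of vertices at a given distance from $z$. We use the \emph{Helly property}: pairwise intersecting subtrees of a finite tree have a common vertex.

\subsection{Algebras}

An $n$-ary \emph{polymorphism} of $\HH$ is a homomorphism $f$ from the direct power $\HH^n$ to $\HH$. It is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$. We write $\IdPol_n(\HH)$ for the set of these operations, and $\alg\HH$ for the algebra on $H$ whose operations are all the idempotent polymorphisms. A \emph{subuniverse} is a subset closed under the operations, and we identify a nonempty subuniverse with the subalgebra it carries. In an idempotent algebra, every fibre of a homomorphism is a subuniverse.

For a digraph $\mathbb G$, the homomorphisms $\mathbb G\to\HH$ form a subuniverse of $(\alg\HH)^G$. Likewise, $\IdPol_2(\HH)$ is a subuniverse of $(\alg\HH)^{H^2}$. If $M$ is a subalgebra of $(\alg\HH)^G$ and $q\in G$, we put
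$$M(q)=\{f(q)\mid f\in M\}.$$
This is a subalgebra of $\alg\HH$ and a homomorphic image of $M$.

\section{Special trees \& the main result}

\begin{definition}
An oriented path of height $h\geq1$ is \emph{minimal} if it starts on level $0$, ends on level $h$, and visits neither of these levels in between.
\end{definition}

\begin{lemma}[\cite{HHMN}]\label{lem:paths}
For any finitely many minimal paths of height $h$, some minimal path of height $h$ maps homomorphically onto each of them.
\end{lemma}

These homomorphisms preserve levels, and hence the initial and terminal vertices.

\begin{definition}
Let $\TT$ be an oriented tree of height 1 with bottom level $A$, top level $B$ and edge set $E\subseteq A\times B$, and let $h\geq 1$. Substitute for each $(a,b)\in E$ a minimal path of height $h$ from $a$ to $b$, with new inner vertices. The resulting oriented tree $\HH$ is called \emph{special}.
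\end{definition}

Thus $A$ and $B$ are the bottom and top levels of $\HH$, and all other vertices have degree two. Our main purpose is to reprove the following two statements.

\begin{theorem}[Bul\'in \cite{Bulin}]\label{thm:main}
For every special tree $\HH$, if $\alg\HH$ is Taylor, then $\alg\HH$ is congruence meet-semidistributive.
\end{theorem}

\begin{corollary}[Bul\'in \cite{Bulin}]\label{cor:main}
If $\HH$ is a special tree, then $\CSP(\HH)$ is \textbf{NP}-complete or has bounded width.
\end{corollary}

In Section~\ref{sec:all} we also prove Conjecture~2 of \cite{Bulin}.

\begin{theorem}\label{thm:all}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for all oriented trees.
\end{theorem}

\section{Algebraic tools}

We abbreviate ``congruence meet-semidistributive'' to $\SD$. An idempotent operation of arity at least two is a \emph{weak near-unanimity} (WNU) operation if its value at $(x,\dots,x,y,x,\dots,x)$ does not depend on the position of $y$. By \cite{MM}, a finite idempotent algebra is Taylor if and only if it has a WNU term operation. It is $\SD$ if and only if it has WNU term operations of all sufficiently large arities.

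\begin{theorem}[\cite{BJK,BK}]\label{thm:csp}
Let $\HH$ be a core. If $\alg\HH$ is not Taylor, then $\CSP(\HH)$ is \textbf{NP}-complete. If $\alg\HH$ is $\SD$, then $\CSP(\HH)$ has bounded width.
\end{theorem}

\subsection{Affine algebras}

An idempotent algebra $V$ is \emph{affine} if it carries an abelian group structure such that $x-y+z$ is a term operation and every operation is a group homomorphism $V^n\to V$. Each binary operation $f$ of $V$ then satisfies
\begin{equation}\label{eq:sum}
f(a,b)+f(b,a)=f(a+b,a+b)=a+b.
\end{equation}
We use the following standard fact about finite algebras.

\begin{theorem}[see {\cite[Lemma 4.5]{Zhuk21}}]\label{thm:affine}
If a finite idempotent algebra has no WNU term operation of some arity $n\geq3$, then one of its subalgebras has a quotient with at least two elements that is affine or has only projections as operations.
\end{theorem}

The second alternative is impossible in a Taylor algebra, because a projection on two or more elements is not a WNU operation. So Theorems~\ref{thm:main} and~\ref{thm:all} will follow once we refute this assumption:
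\begin{quote}
$(*)$\quad Some subalgebra of $\alg\HH$ has a homomorphism onto an affine algebra $V$ with $|V|>1$.
\end{quote}
From now on we assume $(*)$. We fix $V$, and an operation $m\in\IdPol_3(\HH)$ that acts on $V$ as $x-y+z$. All algebras below are finite and idempotent, and have the signature of $\alg\HH$.

\subsection{Cells}

\begin{definition}
A \emph{cell} is an algebra $D$ together with a nonconstant homomorphism $\lambda\colon D\to V$ that is constant on every proper subuniverse. We call $\lambda(x)$ the \emph{label} of $x$.
\end{definition}

Any two differently labelled elements of a cell generate it. An algebra with a nonconstant homomorphism to $V$ contains a cell, namely a minimal subuniverse on which the homomorphism is nonconstant. In particular, $\alg\HH$ contains a cell.

\begin{lemma}\label{lem:image}
A homomorphic image of a cell is either a singleton or a cell in which each element has the label of its preimages.
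\end{lemma}
\begin{proof}
If the image is not a singleton, then the fibres are proper subuniverses, so the labelling descends to the image. It is constant on each proper subuniverse of the image, since the preimage of such a subuniverse is proper.
\end{proof}

\begin{lemma}\label{lem:M}
Let $(C,\lambda)$ be a cell in $\alg\HH$, and let $c,c'\in C$ have different labels.
\begin{enumerate}
\item[(i)] No $g\in\IdPol_2(\HH)$ satisfies $g(c,c')=g(c',c)=c$.
\item[(ii)] There is a cell $M\subseteq\IdPol_2(\HH)$, labelled by $f\mapsto\lambda(f(c,c'))$, such that $M(c,c')=M(c',c)=C$. It has differently labelled elements $s,t$ with $s(c,c')=t(c',c)=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:sum}, every $f\in\IdPol_2(\HH)$ satisfies
\begin{equation}\label{eq:flip}
\lambda(f(c,c'))+\lambda(f(c',c))=\lambda(c)+\lambda(c').
\end{equation}
This gives (i). The homomorphism $f\mapsto\lambda(f(c,c'))$ separates the two projections, so it labels some cell $M\subseteq\IdPol_2(\HH)$. Then $\lambda$ is nonconstant on $M(c,c')$ and, by \eqref{eq:flip}, on $M(c',c)$. Both subuniverses therefore equal $C$, so there are $s,t\in M$ with $s(c,c')=t(c',c)=c$. Their labels are $\lambda(c)$ and, by \eqref{eq:flip}, $\lambda(c')$.
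\end{proof}

\section{The proof}\label{sec:proof}

\subsubsection*{Structure of the proof}

In \ref{sub:spheres} we find a root $o$ such that all cells in $A$ and $B$ lie on spheres around it. In \ref{sub:order} we order $H$ so that two edges can cross only at an ancestor and a descendant in $A$ or in $B$. In \ref{sub:min} we deduce that $\min(s,t)$ is a polymorphism, contrary to Lemma~\ref{lem:M}(i).

\subsection{Cells lie on spheres}\label{sub:spheres}

\begin{lemma}\label{lem:spheres}
Let $A$ and $B$ be disjoint algebras, and let a subuniverse $E$ of $A\times B$ be the edge set of a tree $\TT$ on $A\cup B$. Then $\TT$ has a vertex $o$ such that every cell in $A$ or in $B$ is contained in a sphere around $o$.
\end{lemma}
\begin{proof}
Let $d$ be the distance in $\TT$. For $\mathbf x,\mathbf y\in A^n\cup B^n$, the numbers $d(x_i,y_i)$ have the same parity. By going back and forth along edges, we can therefore join each $x_i$ to $y_i$ by a walk of length exactly $\max_i d(x_i,y_i)$. An operation $f$ applied to these walks gives a walk, so
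\begin{equation}\label{eq:dist}
d(f(\mathbf x),f(\mathbf y))\leq\max_i d(x_i,y_i).
\end{equation}
Taking $\mathbf y$ constant shows that every ball meets $A$ and $B$ in subuniverses.

Let $D$ be a cell in $A$ or $B$. Differently labelled $u,v\in D$ generate $D$, so $D$ lies in the ball of radius $d(u,v)/2$ around their midpoint. Hence $d(u,v)$ is the diameter of $D$, say $2r$. Let $z$ be the midpoint of one such pair. Any two differently labelled elements of $D$ are $2r$ apart and within distance $r$ of $z$. Thus \emph{all elements of $D$ are at distance $r$ from $z$, and differently labelled ones lie in different branches at $z$.}

Let $K_D$ be the subtree consisting of $z$ and the branches at $z$ that miss $D$. Each vertex of $K_D$ is equidistant from all elements of $D$. By the Helly property, it suffices to show that any two of these subtrees meet.

Suppose that $K_D\cap K_{D'}=\emptyset$, where $D'$ has centre $z'$ and radius $r'$. Then the branch at $z$ containing $z'$ contains some $u\in D$, and the branch at $z'$ containing $z$ contains some $u'\in D'$. Choose $v\in D$ labelled differently from $u$, and $v'\in D'$ labelled differently from $u'$. Put
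$$x=m(v,u,u)\in D,\qquad x'=m(u',u',v')\in D',\qquad \ell=r+d(z,z')+r'.$$
Since $x$ has the label of $v$, it is not in the branch at $z$ containing $u$ and $z'$. Likewise, $x'$ is not in the branch at $z'$ containing $z$. Hence $d(x,x')=\ell$.

On the other hand, $d(v,u')$, $d(u,u')$ and $d(u,v')$ are all less than $\ell$. Indeed, for each of these pairs the walk through $z$ and then $z'$ has length $\ell$ and backtracks at $z$ or at $z'$. This contradicts \eqref{eq:dist}.
\end{proof}

For the rest of this section, $\HH$ is a special tree of height $h$ built from $\TT$. The next fact is also observed in \cite{Bulin}.

\begin{lemma}\label{lem:ABE}
The sets $A$ and $B$ are subuniverses of $\alg\HH$, and $E$ is a subuniverse of $A\times B$.
\end{lemma}
\begin{proof}
Let $(a_i,b_i)\in E$ for $1\le i\le n$, and let $f\in\IdPol_n(\HH)$. By Lemma~\ref{lem:paths}, one minimal path $\mathbb Q$ of height $h$ maps onto each of the paths from $a_i$ to $b_i$. Applying $f$ to these maps gives a homomorphism $\mathbb Q\to\HH$, which preserves levels because the heights agree. It is a walk from $f(\mathbf a)\in A$ to $f(\mathbf b)\in B$ with no inner vertex in $A\cup B$. So $(f(\mathbf a),f(\mathbf b))\in E$. The sets $A$ and $B$ are the projections of $E$.
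\end{proof}

We can thus fix a vertex $o\in A\cup B$ as in Lemma~\ref{lem:spheres}, and we root $\HH$ at $o$.

\subsection{Ordering the vertices}\label{sub:order}

Call two distinct vertices \emph{nested} if both lie in $A$ or both lie in $B$, and one is an ancestor of the other. Nested vertices have different distances from $o$ in $\TT$.

Let $\prec$ be a depth-first order of $\HH$: each vertex comes before its descendants, and the subtrees of its children follow one after another. Define a linear order $<$ on $H$ by comparing levels first and breaking ties by $\prec$.

\begin{lemma}\label{lem:order}
If $x\to x'$ and $y\to y'$ are edges of $\HH$ with $x<y$ and $y'<x'$, then $x,y$ are nested or $x',y'$ are nested.
\end{lemma}
\begin{proof}
The inequalities force $x$ and $y$ to have the same level, so $x\prec y$ and $y'\prec x'$. Let $w$ be the last common vertex of the paths from $o$ to $x$ and to $y$. Then $w\neq y$. Let $w_2$ be the child of $w$ whose subtree contains $y$.

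If $w\neq x$, then $x$ is in the subtree of a child $w_1\prec w_2$ of $w$. So $x'$ is $w$ or lies in the subtree of $w_1$, and $y'$ is $w$ or lies in the subtree of $w_2$. Now $y'\prec x'$ forces $y'=w$, with $x'$ a descendant of $w$.

If $w=x$, then $y\neq w_2$, since $x$ and $y$ have the same level. So $y'$ is in the subtree of $w_2$. As $y'\prec x'$, the neighbour $x'$ of $w$ is a child other than $w_2$.

In both cases $w$ belongs to one of the two pairs, is an ancestor of the other member, and has at least two children. So $w=o$ or $w$ has degree at least three. Hence $w\in A\cup B$, and the pair, which lies on one level, is nested.
\end{proof}

\subsection{The minimum of two polymorphisms}\label{sub:min}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Let $C$ be a cell in $\alg\HH$, let $c$ be its $<$-least element, and let $c'\in C$ have a different label. Take $M$, $s$ and $t$ from Lemma~\ref{lem:M}(ii).

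For no $q\in H^2$ are $s(q)$ and $t(q)$ nested. Otherwise, by Lemma~\ref{lem:image}, they would be differently labelled elements of the cell $M(q)$ and would generate it. This cell would then lie in $A$ or in $B$, but not on a sphere around $o$.

Define $g(q)=\min\{s(q),t(q)\}$, and let $q\to q'$ be an edge of $\HH^2$. Lemma~\ref{lem:order}, applied to $s(q)\to s(q')$ and $t(q)\to t(q')$, shows that one of $s,t$ attains the minimum at both $q$ and $q'$. Hence $g(q)\to g(q')$, and $g\in\IdPol_2(\HH)$. Since $s(c,c')=t(c',c)=c=\min C$, we have $g(c,c')=g(c',c)=c$. This contradicts Lemma~\ref{lem:M}(i). So $(*)$ is false, and the theorem follows.

An endomorphism of $\HH$ preserves levels, so it maps each substituted path onto a substituted path. The core of $\HH$ is therefore special. It has the same CSP as $\HH$, and the corollary follows from Theorem~\ref{thm:csp}.
\end{proof}

\section{All oriented trees}\label{sec:all}

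Now let $\HH$ be any oriented tree satisfying $(*)$. Since $\HH$ may branch on every level, we apply Lemma~\ref{lem:spheres} to a separate tree for each interval of levels. We first show that a cell can be moved through $\HH$ so that it returns with a different labelling. We then show that such a movement can be flattened to a single level, which is absurd.

\subsection{The tree of an interval}

Let $\HH[i,j]$ be the subgraph induced on the levels $i,\dots,j$. A component of $\HH[i,j]$ is \emph{full} if it meets both level $i$ and level $j$.

\begin{lemma}\label{lem:climb}
Let $\mathbf x,\mathbf y\in H^n$, each lying entirely on level $i$ or entirely on level $j$. Suppose that for every $k$, the vertices $x_k$ and $y_k$ are in the same full component of $\HH[i,j]$. Then $\mathbf x$ and $\mathbf y$ are connected in $\HH[i,j]^n$.
\end{lemma}
\begin{proof}
Suppose that $\mathbf x$ is on level $i$ and $\mathbf y$ is on level $j$. Extend the path from $x_k$ to $y_k$ by a new edge entering $x_k$ and a new edge leaving $y_k$. This gives minimal paths of equal height. Apply Lemma~\ref{lem:paths} and delete the two ends of the resulting path. If $\mathbf x$ and $\mathbf y$ are on the same level, connect both to a tuple on the other level.
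\end{proof}

Let $i<j$, and let $K$ be a full component of $\HH[i,j]$ with lowest level $L$ and highest level $U$. Let $A$ be the set of components of $\HH[i,j-1]$ that meet $L$, and $B$ the set of components of $\HH[i+1,j]$ that meet $U$. A \emph{passage} is a walk between $L$ and $U$ whose inner vertices have levels strictly between $i$ and $j$. Define a graph $\TT_K$ on $A\cup B$ by joining $X\in A$ to $Y\in B$ if some passage has its ends in $X$ and $Y$.

If $j=i+1$, then $\TT_K$ is $K$ itself. If $j>i+1$ and $X,Y$ are adjacent, then $X\cap Y$ is nonempty. As an intersection of subtrees it is connected, so it is a component of $\HH[i+1,j-1]$.

\begin{lemma}\label{lem:tree}
The sets $L$ and $U$ are subuniverses of $\alg\HH$, and the natural maps $L\to A$ and $U\to B$ are quotient maps of algebras. The graph $\TT_K$ is a tree, and its edge set is a subuniverse of $A\times B$.
\end{lemma}
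\begin{proof}
Let $f\in\IdPol_n(\HH)$. Lemma~\ref{lem:climb} connects each $\mathbf a\in L^n$ to a constant tuple in $L^n$. The image of this walk under $f$ ends in $L$ and thus has the same sequence of levels, so $f(\mathbf a)\in L$. The members of $A$ are full in $\HH[i,j-1]$, because $K$ reaches level $j$. Hence Lemma~\ref{lem:climb} shows in the same way that the kernel of $L\to A$ is a congruence. The argument for $U$ is symmetric. The ends of a passage are joined by a minimal path of height $j-i$. So Lemma~\ref{lem:paths} shows, as in Lemma~\ref{lem:ABE}, that $f$ preserves the relation of being joined by a passage.

A path in $K$ between vertices of $L\cup U$ splits into passages and pieces that avoid $L$ or avoid $U$. Therefore $\TT_K$ is connected. Suppose that it has a cycle, so that $j>i+1$, and let $X\in A$ be on the cycle. The union of the other members of the cycle is a subtree of $K$. Its intersection with $X$ is a union of at least two components of $\HH[i+1,j-1]$, and so is disconnected. This is impossible for two subtrees.
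\end{proof}

\subsection{Walks of cells}

A cell in $\alg\HH$ is \emph{flat} if it lies on one level. Different labellings of one set count as different cells. A \emph{cell walk} is a sequence $D_0,\dots,D_n$ of flat cells such that, for any two consecutive cells, each element of either has a neighbour with the same label in the other. Thus every element of every $D_k$ lies on a \emph{thread}, that is, a walk $x_0,\dots,x_n$ in $\HH$ with $x_k\in D_k$ and with constant label.

Lemma~\ref{lem:image} supplies cell walks as follows. Let $M$ be a cell of homomorphisms $\mathbb G\to\HH$, and let $q_0,\dots,q_n$ be a walk in $\mathbb G$. If $M(q_0)$ lies on one level and no $M(q_k)$ is a singleton, then $M(q_0),\dots,M(q_n)$ is a cell walk.

\begin{lemma}\label{lem:twist}
There is a cell walk whose two ends lie on its lowest level and are different labellings of the same set.
\end{lemma}
\begin{proof}
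Let $(C,\lambda)$ be a cell in $\alg\HH$. The binary operation that returns the argument of lower level, and the first argument in a tie, is an idempotent polymorphism. By Lemma~\ref{lem:M}(i), differently labelled elements of $C$ therefore have the same level. So $C$ is flat.

Take $c,c',M,s,t$ as in Lemma~\ref{lem:M}. Let $N$ be the subgraph of $\HH^2$ induced on the pairs $q$ with $|M(q)|>1$, and let $N_0$ be its component containing $(c,c')$. Since $s$ and $t$ agree outside $N$, the operation equal to $s$ on $N_0$ and to $t$ elsewhere is an idempotent polymorphism. By Lemma~\ref{lem:M}(i), this forces $(c',c)\in N_0$.

By \eqref{eq:flip}, a path in $N_0$ from $(c,c')$ to $(c',c)$ gives a cell walk from $(C,\lambda)$ to $(C,\sigma\lambda)$, where $\sigma$ is the automorphism $a\mapsto\lambda(c)+\lambda(c')-a$ of $V$. Cut this walk at a lowest cell $(D,\mu)$. Apply $\sigma$ to all labels in the first part, and append the result to the second part. We obtain a cell walk from $(D,\mu)$ to $(D,\sigma\mu)$. The thread through $c$ shows that $\mu$ takes the value $\lambda(c)$, which $\sigma$ moves. Hence $\sigma\mu\neq\mu$.
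\end{proof}

\subsection{Flattening a walk}

\begin{lemma}\label{lem:flatten}
Let $i<j$, and let $D_0,\dots,D_n$ be a cell walk in $\HH[i,j]$.
\begin{enumerate}
\item[(a)] If $D_0$ and $D_n$ lie on level $i$ and meet the same components of $\HH[i,j-1]$, then they are joined by a cell walk in $\HH[i,j-1]$.
\item[(b)] If $D_0$ and $D_n$ lie on level $j$ and meet the same components of $\HH[i+1,j]$, then they are joined by a cell walk in $\HH[i+1,j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts together by induction on $j-i$. By symmetry it suffices to treat (a), and we may assume that the walk visits level $j$.

\smallskip
\emph{Case 1: differently labelled elements of $D_0$ always lie in different components of $\HH[i,j]$.}
Following threads, we see that the component in $\HH[i,j]$ of an element of $D_0$ or $D_n$ determines its label. Choose differently labelled $u,v\in D_0$, and choose $u',v'\in D_n$ in the same components of $\HH[i,j-1]$ as $u,v$, respectively. These components are full, because threads reach level $j$. Lemma~\ref{lem:climb} gives an oriented path $\mathbb G$ and two homomorphisms $\mathbb G\to\HH[i,j-1]$, one leading from $u$ to $u'$ and the other from $v$ to $v'$.

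The subalgebra of $(\alg\HH)^G$ that they generate consists of homomorphisms starting in $D_0$ and ending in $D_n$. All of these have the same sequence of levels, so they stay in $\HH[i,j-1]$. Label each by the label of its starting point, and choose a cell $M$ among them. Differently labelled members of $M$ run in different components of $\HH[i,j]$, so no $M(q)$ is a singleton. The cells $M(q)$ therefore form a cell walk in $\HH[i,j-1]$. Its ends are subalgebras of $D_0$ and $D_n$ with the inherited nonconstant labellings, so they are $D_0$ and $D_n$.

\smallskip
\emph{Case 2: some component $K$ of $\HH[i,j]$ contains two differently labelled elements of $D_0$.}
The component $K$ is full. The two elements generate $D_0$, so $D_0\subseteq L$ by Lemma~\ref{lem:tree}, and the whole walk lies in $K$. Root $\TT_K$ at a vertex $o$ given by Lemma~\ref{lem:spheres}.

List the visits of the walk to the levels $i$ and $j$, and group them into maximal \emph{runs} of visits to the same level. Number the runs $0,\dots,2r$. Threads show that all cells of run $k$ have the same image $S_k$ in $\TT_K$. By hypothesis $S_0=S_{2r}$. By Lemmas~\ref{lem:image} and~\ref{lem:spheres}, each $S_k$ lies on a sphere around $o$.

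Between runs $k$ and $k+1$ the threads follow passages, so each vertex of either of $S_k,S_{k+1}$ has a neighbour in the other. Hence one of these sets is the set of parents of the other. Moreover, \emph{every edge of $\TT_K$ between the two sets is followed by a thread}, because each vertex has only one parent. Joining every nonempty subset of a sphere of positive radius to its set of parents defines a tree with root $\{o\}$. The sequence $S_0,\dots,S_{2r}$ is a closed walk in that tree, so $S_{k-1}=S_{k+1}$ for some $0<k<2r$.

We now remove run $k$. Let $D_a$ be the last cell of run $k-1$, and $D_b$ the first cell of run $k+1$.
\begin{itemize}
\item Suppose that $j=i+1$. Then $b=a+2$, and $D_a$ and $D_b$ have the same underlying set. Every edge between this set and $D_{a+1}$ is followed by a thread in both steps, so the two labellings agree. Delete these two steps.
\item Suppose that $j>i+1$. Both $D_{a+1}$ and $D_{b-1}$ meet exactly those components of $\HH[i+1,j-1]$ that have the form $X\cap Y$, with $X\in S_{k-1}$ adjacent to $Y\in S_k$. Apply the induction hypothesis to $D_{a+1},\dots,D_{b-1}$. If run $k$ is on level $j$, use (a) for the levels $i+1,\dots,j$. If it is on level $i$, use (b) for the levels $i,\dots,j-1$. This replaces the segment by a cell walk in $\HH[i+1,j-1]$.
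\end{itemize}
In both cases the ends of the walk are unchanged and $r$ drops by one. We repeat until $r=0$, at which point the walk avoids level $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take the cell walk from Lemma~\ref{lem:twist}. Its ends have the same underlying set, so we can apply Lemma~\ref{lem:flatten}(a) repeatedly until the walk lies on a single level. It then has length zero, although its ends are different cells. Hence $(*)$ is false, and $\alg\HH$ is $\SD$ whenever it is Taylor. The core of an oriented tree is an oriented tree, so Theorem~\ref{thm:csp} gives the statement about $\CSP(\HH)$.
\end{proof}

\section{Discussion}

The Taylor hypothesis served only to exclude the second alternative of Theorem~\ref{thm:affine}. We have therefore shown that for every oriented tree $\HH$, tractable or not, no subalgebra of $\alg\HH$ has a nontrivial affine quotient. If $\mathbf P\neq\mathbf{NP}$, then Theorem~\ref{thm:all} also answers the question from \cite{HNZ}: every tractable oriented tree has bounded width.

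Bul\'in \cite{Bulin} further asked whether, for a tree with a Taylor algebra of idempotent polymorphisms, every subalgebra has a one-element absorbing subuniverse. Our argument relies on affine labels and does not settle that question.

\end{document}
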